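\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\wM}{\widetilde M}
\newcommand{\wLa}{\widetilde\Lambda}
\newcommand{\wga}{\widetilde\gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}
\numberwithin{equation}{section}

\begin{document}

\title{Hilbert functions of terminal toric singularities,\\ ups and downs}
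\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sally's monotonicity problem asks which Cohen--Macaulay local rings of
positive dimension have a nondecreasing Hilbert function. The classical
counterexamples are curve singularities. We settle the problem in the
negative for normal toric singularities, even Gorenstein terminal ones,
and hence for rational singularities. The first $n$ values of the Hilbert
function can come in any of the $n!$ possible orders, and every finite set
of positive integers is the exact set of degrees at which some such
Hilbert function drops. In the other direction, the Hilbert function of a
monomial surface in affine 4-space never drops, whether or not the surface
is Cohen--Macaulay.
\end{abstract}

\section{Introduction and the monotonicity problem}\label{s!intro}

The {\em Hilbert function} of a singularity $P\in X$, with local ring
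$(R,\fm)$, is
\[
H(k)=\dim \fm^k/\fm^{k+1},
\]
the minimal number of generators of $\fm^k$. We say that $H$ {\em drops
at $k$} if $H(k+1)<H(k)$. We work over $\C$, although the monoids that we
construct have the same Hilbert functions over every field.

If the tangent cone $\gr R=\bigoplus\fm^k/\fm^{k+1}$ has positive depth,
multiplication by a general linear form is injective, and $H$ never drops.
However, depth does not pass from $R$ to $\gr R$, and it is an old
problem to find conditions on $R$ itself that rule out a drop
(see \cite{Sa}, \cite{Ro}). Most of the literature is about curves.
Elias \cite{El} proved that there is no drop for equicharacteristic
Cohen--Macaulay curve singularities of embedding dimension~3, as Sally
had conjectured. Herzog and Waldi \cite{HW} found a monomial curve with
$H(1)=10$ and $H(2)=9$. Rossi asked whether the Gorenstein condition is
enough, and Oneto, Strazzanti and Tamone \cite{OST} showed that it is
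not.

A singular curve is never normal, so these examples leave open whether a
drop is a symptom of bad singularities. Nor do they give anything in
higher dimension on taking a product with a line, since this replaces $H$
by its partial sums. The first evidence from higher dimension favours
monotonicity: a rational surface singularity has Cohen--Macaulay tangent
cone \cite{Wa}, and a Gorenstein terminal 3-fold singularity is a
hypersurface \cite{Re}. Normal toric singularities are the natural next
test, since they are rational and Cohen--Macaulay in every dimension. We
know of no earlier example of a drop for a rational singularity, toric or
otherwise.

Our main result, Theorem~\ref{th!main}, says that there is no restriction
at all on the order of the initial values of $H$, even for singularities
that are simultaneously toric, Gorenstein and terminal. Two existing
ideas go into the proof. One is the construction of nonnormal very ample
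polytopes as segmental fibrations, due to Beck, Delgado, Gubeladze and
Micha{\l}ek \cite{BDGM}, in the form over even cycles used by Laso\'n and
Micha{\l}ek \cite{LM}. The other is the principle from factorisation
theory that repeating the prime divisors of a Krull monoid does not
change lengths of factorisations \cite{GH}.

Section~\ref{s!model} describes the mechanism behind a drop.
Section~\ref{s!main} states the results, and Section~\ref{s!exa} works
out a numerical case. Section~\ref{s!four} proves that surfaces with four
generators have no drops. The proof of Theorem~\ref{th!main} takes up
Sections~\ref{s!seed}--\ref{s!proof}.

\section{Model examples}\label{s!model}

\subsection{A curve and a cone}\label{s!curve}

The semigroup of Herzog and Waldi is
\[
\left<30,35,42,47,\ 148,153,157,169,181,193\right>.
\]
Its four small generators have nine distinct sums in pairs. The six large
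generators count towards $H(1)$, but the product of one of them with any
element of $\fm$ lies in $\fm^3$, so they add nothing to $H(2)$.

The same thing can happen on a normal surface. By Rao's theorem
\cite{Ra}, there is a smooth connected curve $\Gamma\subset\PP^3$ whose
module $\bigoplus_j H^1(\mathcal I_\Gamma(j))$ is a vector space of any
given dimension $s$, concentrated in a single degree $\ge3$. The normal
ring $\bigoplus_j H^0(\Oh_\Gamma(j))$ differs from the homogeneous
coordinate ring only in that degree. At its vertex $H(1)=4+s$, whereas
$H(2)\le10$. The price is that $\Gamma$ has positive genus, so the
singularity is not rational.

\subsection{A polytope with one gap}\label{s!poly}

Take symbols $p_1,\dots,p_m$, $q_1,\dots,q_m$ of degree~1 and $t$ of
degree~0, subject to the single relation
\begin{equation}\label{eq!one}
q_1+\dots+q_m=p_1+\dots+p_m+(m+2)t,
\end{equation}
where $m\ge3$. Consider the $4m$ points $p_i$, $p_i+t$, $q_i$, $q_i+t$.
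They are the ends of unit segments lying over the vertices of the edge
polytope of a $2m$-cycle; compare \cite{LM}. Sums of $m$ of these points
give $p_1+\dots+p_m+ht$ for $0\le h\le m$, using the $p_i$, and for
$m+2\le h\le2m+2$, using the $q_i$. They miss $h=m+1$. Adding any further
segment closes this gap.

The normalisation thus has one extra generator, of degree $m$, that
behaves like the large generators of \ref{s!curve}.

\subsection{What the examples suggest}

One extra generator is much too few to cause a drop. Its useful property
is that it is {\em heavy}: its degree $m$ exceeds that of everything
counted by $H(2)$. We therefore separate the problem into two steps.
First we find a normal monoid in which the largest weights occurring in
the successive quotients $\fm^k/\fm^{k+1}$ come in a prescribed order.
Then we replace each element of weight $w$ by roughly $r^w$ elements,
with $r$ large. The second step has enough freedom in it to make the
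result Gorenstein and terminal.

\section{The main result}\label{s!main}

\subsection{Monoids and orders}

A {\em monoid} means a finitely generated submonoid $M$ of a lattice,
with no invertible element other than 0. It defines a variety
$X=\Spec\C[M]$ with torus fixed point $P$. The {\em order} $\ord v$ of
$v\in M$ is the largest $k$ for which $v$ is a sum of $k$ nonzero
elements of $M$. The monomials of order $k$ form a basis of
$\fm^k/\fm^{k+1}$, so the Hilbert function of $P\in X$ is
\begin{equation}\label{eq!H}
H_M(k)=\#\{v\in M\mid \ord v=k\}.
\end{equation}

Suppose that $M=C\cap\La$, where $C$ is a pointed rational polyhedral
cone of full dimension in $\La_\R$. We use the following standard facts.
\begin{enumerate}
\renewcommand{\labelenumi}{(T\arabic{enumi})}
\item $X$ is normal and Cohen--Macaulay, with rational singularities. It
is Gorenstein if and only if the set of interior lattice points of $C$ is
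$\ga+M$ for some $\ga$ (\cite{BH}, Theorem~6.3.5; \cite{CLS},
Section~11.4).

\item In the Gorenstein case, let $\si$ be the cone dual to $C$. Then $X$
is terminal if and only if the only lattice points of the polytope
$\{u\in\si\mid u(\ga)=1\}$ are its vertices (\cite{CLS}, Section~11.4).

\item A face of $\si$ of dimension $c$ corresponds to a torus orbit of
codimension $c$. The variety $X$ is nonsingular along this orbit if and
only if the face is spanned by part of a basis of the dual lattice
(\cite{CLS}, Sections~3.2 and~11.1).
\end{enumerate}

\subsection{Main theorem}

\begin{thm}\label{th!main}
Let $n\ge2$, let $(b_1,\dots,b_n)$ be a permutation of $(1,\dots,n)$,
and let $A\ge1$. There is a normal affine toric variety $X$, Gorenstein
and terminal, with singular locus of codimension $>A$, whose Hilbert
function at the torus fixed point has the following properties:
\begin{enumerate}
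\renewcommand{\labelenumi}{(\alph{enumi})}
\item $H(k)>A\cdot H(j)$ whenever $1\le j,k\le n$ and $b_k>b_j$;
\item $H(k+1)>H(k)$ for all $k\ge n$.
\end{enumerate}
In particular, for every finite set $D$ of positive integers there is a
Gorenstein terminal toric singularity whose Hilbert function drops at $k$
if and only if $k\in D$.
\end{thm}

We also prove a positive result, which needs no assumption of normality
or depth.

\begin{thm}\label{th!four}
If a monoid $M$ of rank $\ge2$ is generated by four elements, then $H_M$
is nondecreasing.
\end{thm}

\subsection{Discussion}

A Hilbert function agrees with a polynomial in large degrees, so it has
only finitely many drops. In positive dimension it cannot drop at 0.
Thus Theorem~\ref{th!main} realises every set of drops that is possible
for any local ring of positive dimension.

As soon as $D$ is nonempty, the tangent cone has depth 0. The examples
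show that no combination of the conditions Cohen--Macaulay, Gorenstein,
rational, terminal, toric and nonsingular in a given codimension forces
even $H(2)\ge\varepsilon H(1)$ for a fixed $\varepsilon>0$.

\subsection{Plan of the proof}

Section~\ref{s!seed} joins several copies of \ref{s!poly} along a common
direction $t$, and computes the order of every element of the resulting
normal monoid. Section~\ref{s!split} splits the linear forms defining a
cone into many coordinates. This preserves orders, and for suitable
numbers of coordinates it gives a Gorenstein terminal singularity.
Section~\ref{s!proof} chooses the weights. No computer calculation is
needed.

\subsection{What remains open}

The dimension of our examples is large, and depends on $n$ and $A$. We do
not determine the least dimension in which a normal toric singularity can
have a drop; Section~\ref{s!exa} shows that it is at most 25. Our method
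does not decide the question for isolated toric singularities or for
quotient singularities.

Theorem~\ref{th!four} stops short of rank~1, that is, of monomial curves
in 4-space. We do not settle this well known case; see \cite{Sah} for
partial results and references. Our argument uses in an essential way
that the lattice of relations has rank $\le2$.

\section{A worked example}\label{s!exa}

Take $m=6$ in \ref{s!poly}. Let $\La$ be the lattice of rank 12 defined
by \eqref{eq!one}, and let $M$ consist of all lattice points in the cone
spanned by the 24 points $p_i$, $p_i+t$, $q_i$, $q_i+t$. By
Lemma~\ref{l!seed} below, with $G=\{1\}$, the only element of $M$ that is
not a sum of these points is
\[
v_0=p_1+\dots+p_6+7t.
\]
The elements of order 1 are therefore the 24 points of degree~1 and the
point $v_0$ of degree~6. An element of order 2 is an unordered pair of
the 12 symbols $p_i,q_i$, with repetition allowed, plus $0$, $t$ or $2t$.
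There are $78\times3=234$ of these. So far there is no drop.

Now form the Segre product of $\C[M]$ with a polynomial ring in $r$
variables. Its monoid is
\[
\{(v,z)\in M\times\N^r\mid z_1+\dots+z_r=\deg v\}.
\]
This is normal, of rank $11+r$, and $(v,z)$ has the same order as $v$
(Lemma~\ref{l!split}). Hence
\[
H(1)=24r+\binom{r+5}6
\quad\hbox{and}\quad
H(2)=234\binom{r+1}2 .
\]
For $r=14$ we obtain a normal toric singularity of dimension 25 with
\[
H(1)=27468>H(2)=24570 .
\]

\section{No drops with four generators}\label{s!four}

This section proves Theorem~\ref{th!four} by injecting the elements of
order $k$ into those of order $k+1$. The idea is to add a generator, pass
to a longest expression, and cut that back to the right length. A
matching of this kind was used for numerical semigroups by D'Anna,
Di~Marca and Micale \cite{DDM}. The point here is that all the cutting
can be done in a single variable.

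Let $L\subset\Z^4$ be the lattice of relations between the four
generators; it has rank $\le2$. Write $e_1,\dots,e_4$ for the basis of
$\Z^4$ and $|u|=\sum u_i$. Order $\Z^4$ first by $|u|$, then
lexicographically, and write $\succ$ for this order. Call $u\in\N^4$ {\em
standard} if there is no $\ell\in L$ with $\ell\succ0$ and
$u+\ell\in\N^4$. Each element of $M$ has exactly one standard expression
$u$, and its order is $|u|$. If $u$ is standard and $0\le u'\le u$
coordinatewise, then $u'$ is standard.

\begin{lem}\label{l!qa}
There are indices $q\ne a$ such that every $\ell\in L$ with $|\ell|>0$
and $\ell_q<0$ satisfies $\ell_a\ge|\ell|$.
\end{lem}

\paragraph{Proof}
The set $\Pi=\{\ell\in L_\R\mid|\ell|=1\}$ is empty, a point or a line.
If some coordinate $\ell_q$ is nonnegative on all of $\Pi$, there is
nothing to prove. Otherwise $\Pi$ is a line, and each set $\{\ell_i<0\}$
is an open halfline or the whole line.

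For each end of $\Pi$, consider the set $I$ of indices $i$ for which
$\ell_i<0$ near that end. The two sets cover $\{1,2,3,4\}$, and neither
is all of it. Given an end, choose $q\in I$ for which $\{\ell_q<0\}$ is
smallest. Then on $\Pi$, the condition $\ell_q<0$ implies $\ell_i<0$ for
every $i\in I$. If $\#I=3$ for one of the ends, the remaining coordinate
is then $>1$, and we are done.

Otherwise the two sets are complementary pairs. Choose a linear form that
is positive on $M\setminus0$, with values $w_i$ on the generators. Then
$\sum w_i\ell_i=0$ on $L_\R$. Number the generators so that $w_4$ is
largest. Take the end whose pair $I=\{i,j\}$ does not contain 4, and let
$a$ be the remaining index. Suppose that $\ell\in\Pi$ has $\ell_q<0$ and
$\ell_a<1$. Since $\ell_i,\ell_j<0$,
\[
-w_a\ell_a=w_i\ell_i+w_j\ell_j+w_4\ell_4\ge w_4(1-\ell_a)>0 .
\]
Thus $\ell_a<0$ as well, and then $0=\sum w_h\ell_h\ge w_4|\ell|>0$, a
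contradiction. \QED\par\medskip

\paragraph{Proof of Theorem~\ref{th!four}}
Let $u$ be standard with $|u|=k$. There is a unique $\ell\in L$ for which
$u+e_q+\ell$ is standard, and $\ell\succeq0$. If $\ell\ne0$ then
$u+\ell\notin\N^4$, which forces $\ell_q<0$. Set
\[
\varphi(u)=u+e_q+\ell-|\ell|e_a .
\]
This lies in $\N^4$: that is clear if $|\ell|=0$, and follows from
Lemma~\ref{l!qa} if $|\ell|>0$. It lies below a standard vector, so is
standard, and $|\varphi(u)|=k+1$.

Suppose that $\varphi(u)=\varphi(u')$, with corresponding relations
$\ell\succeq\ell'$. Put $\mu=\ell-\ell'$. Then $|\mu|\ge0$ and
$u+\mu=u'+|\mu|e_a\in\N^4$. Since $u$ is standard, $\mu=0$, and so
$u=u'$. Therefore $\varphi$ is injective. \QED\par\medskip

\section{The seed monoid}\label{s!seed}

Fix $m\ge3$ and a nonempty set $G\subset\{0,1,\dots,m\}$. For $g\in G$
put $c_g=m+g+1$. Let $\La$ be the abelian group on symbols $t$ and
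$p_{gi},q_{gi}$, for $g\in G$ and $1\le i\le m$, with relations
\begin{equation}\label{eq!rel}
\sum_i q_{gi}=\sum_i p_{gi}+c_gt \quad\hbox{for $g\in G$.}
\end{equation}
It is a lattice, since the relations serve to eliminate the $q_{gm}$. We
call the $p_{gi}$ and $q_{gi}$ {\em edges}, and grade $\La$ by giving
each edge degree~1 and $t$ degree~0.

\begin{dfn}\rm
Let $M_0$ be the monoid generated by the elements $e$ and $e+t$, as $e$
runs through the edges. Let $C$ be the real cone that it spans. The {\em
seed monoid} is $M=C\cap\La$. A {\em gap} is an element of
$M\setminus M_0$.
\end{dfn}

The cone $C$ has full dimension. It is pointed because the degree is
positive on $C\setminus0$. By \eqref{eq!rel}, every $v\in\La$ has a
unique {\em normal form}
\begin{equation}\label{eq!nf}
v=\sum_{g,i}x_{gi}p_{gi}+\sum_{g,i}y_{gi}q_{gi}+ht
\quad\hbox{with $\min_i y_{gi}=0$ for each $g$,}
\end{equation}
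and its coefficients are integers. Set $\rho_g=\min_ix_{gi}$.

\begin{lem}\label{l!seed}
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item An element $v\in\La$ is a gap if and only if there is $g\in G$ such
that
\[
\rho_g=1,\qquad \rho_{g'}=0 \hbox{ for $g'\ne g$},\qquad \deg v<h<c_g .
\]
In this case we call $g$ the {\em type} of $v$.

\item If $v\in M_0$ then $\ord v=\deg v$.

\item A gap $v$ of type $g$ has order $k=\deg v-m+1$, and $1\le k\le g$.
It is the sum of $\sum_ip_{gi}+ht$ and $k-1$ edges.
\end{enumerate}
\end{lem}

\paragraph{Proof}
(I) The real expressions for $v$ in terms of the symbols have
coefficients
\[
x_{gi}-\la_g,\qquad y_{gi}+\la_g,\qquad h-\sum_g c_g\la_g,
\quad\hbox{with $\la_g\in\R$.}
\]
An expression comes from a nonnegative combination of the $e$ and $e+t$
exactly when the coefficients of the edges are nonnegative and that of
$t$ lies between 0 and their sum. Thus $v\in M$ if and only if the system
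\begin{equation}\label{eq!sys}
0\le\la_g\le\rho_g \hbox{ for all $g$},\qquad
0\le h-\sum_g c_g\la_g\le\deg v
\end{equation}
has a real solution. In the same way, $v\in M_0$ if and only if it has an
integer solution. A real solution exists precisely when all $\rho_g\ge0$
and $0\le h\le\deg v+\sum c_g\rho_g$. Assume this, and note that
$\deg v\ge m\sum\rho_g$.

If $\sum\rho_g=0$, then $\la=0$ is an integer solution.

If $\sum\rho_g\ge2$, increase the $\la_g$ from 0 to $\rho_g$ one unit at
a time. The sum $\sum c_g\la_g$ moves from 0 to $\sum c_g\rho_g$ in steps
of size at most $2m+1\le\deg v+1$. The intervals of length $\deg v$
starting at these values therefore contain every possible integer $h$,
and again there is an integer solution.

If $\rho_g=1$ and the others vanish, the integer solutions account for
$h\in[0,\deg v]$ and $h\in[c_g,c_g+\deg v]$. The values left over are
those stated.

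(II) Every nonzero element of $M$ has degree $\ge1$, and $M_0$ is
generated in degree~1.

(III) Put $k=\deg v-m+1$. From $m\le\deg v<h<m+g+1$ we get $1\le k\le g$.
Since all $x_{gi}\ge1$, the normal form writes $v$ as $\sum_ip_{gi}+ht$
plus $k-1$ edges. The first summand is itself a gap by (I), so it lies in
$M$, and $\ord v\ge k$. Conversely, in any expression of $v$ as a sum of
nonzero elements of $M$, one of the terms must be a gap, and so has
degree $\ge m$. The others have degree $\ge1$, so there are at most $k$
terms. \QED\par\medskip

\section{Splitting the coordinates}\label{s!split}

In this section $M=C\cap\La$, where $C$ is any pointed rational
polyhedral cone of full dimension. Let $f_1,\dots,f_s\colon\La\to\Z$ be
nonzero linear forms with $C=\{f_1\ge0,\dots,f_s\ge0\}$. The list may
contain redundant and repeated forms. Given positive integers
$r_1,\dots,r_s$, introduce integer coordinates $z_{ij}$ for $1\le j\le
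r_i$, and set
\begin{align*}
\wLa&=\Bigl\{(v,z)\Bigm| v\in\La \hbox{ and }
\sum\nolimits_j z_{ij}=f_i(v)\hbox{ for all $i$}\Bigr\},\\
\wM&=\bigl\{(v,z)\in\wLa\bigm| z_{ij}\ge0\hbox{ for all $i,j$}\bigr\}.
\end{align*}
The projection $\pi(v,z)=v$ maps $\wLa$ onto $\La$ and $\wM$ onto $M$.
The cone $\{z_{ij}\ge0\}$ in $\wLa_\R$ is pointed, because $z=0$ implies
$v=0$. It has full dimension, because over an interior point of $C$ we
can make all the $z_{ij}$ positive. Thus (T1)--(T3) apply to $\wM$.

The Segre product of Section~\ref{s!exa} is the case in which the degree
is split into $r$ coordinates and all the other $r_i$ equal 1. In the
language of \cite{GH}, the next lemma says that $\pi$ is a transfer
homomorphism.

\begin{lem}\label{l!split}
We have $\ord(v,z)=\ord v$ for all $(v,z)\in\wM$. Consequently
\begin{equation}\label{eq!count}
H_{\wM}(k)=\sum_{\ord v=k}\ \prod_{i=1}^s\binom{r_i+f_i(v)-1}{f_i(v)} .
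\end{equation}
\end{lem}

\paragraph{Proof}
An element of $\wM$ is zero if and only if its image in $M$ is zero, so
$\ord(v,z)\le\ord v$. Conversely, let $v=v_1+\dots+v_k$ with $v_l\in
M\setminus0$. For each $i$, the vector $(z_{ij})_j$ is a sum of
$f_i(v)=\sum_lf_i(v_l)$ unit vectors. Deal these into $k$ piles of sizes
$f_i(v_1),\dots,f_i(v_k)$. This lifts the $v_l$ to elements of $\wM$ with
sum $(v,z)$. Formula \eqref{eq!count} follows from \eqref{eq!H} by
counting the fibres of $\pi$. \QED\par\medskip

\begin{lem}\label{l!term}
Let $\ga$ be an interior lattice point of $C$ and $r\ge2$ an integer.
Take $r_i=rf_i(\ga)$. Then $\Spec\C[\wM]$ is Gorenstein and terminal, and
its singular locus has codimension $\ge r-1$.
\end{lem}

\paragraph{Proof}
Note that $r_i\ge r\ge2$ for every $i$. By the choice of the $r_i$, the
point $\wga$ with $v=r\ga$ and all $z_{ij}=1$ lies in $\wLa$. The
interior lattice points of the cone are those with all $z_{ij}\ge1$.
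These form the set $\wga+\wM$, so the variety is Gorenstein by (T1).

The dual cone $\si$ is spanned by the forms $z_{ij}$, each of which takes
the value 1 at $\wga$. For $j\ne j'$, let $\delta_{ijj'}\in\wLa$ be the
point with $v=0$, $z_{ij}=1$, $z_{ij'}=-1$ and all other coordinates
zero. Evaluation at $\delta_{ijj'}$ is 1 on the form $z_{ij}$ and $\le0$
on all the others. Hence each $z_{ij}$ is a vertex of the polytope in
(T2).

Let $u=\sum\la_{ij}z_{ij}$ be a lattice point of this polytope, with
$\la_{ij}\ge0$ and $\sum\la_{ij}=1$. Each difference
$\la_{ij}-\la_{ij'}=u(\delta_{ijj'})$ is an integer. If one of them is
nonzero, some $\la_{ij}$ equals 1, and $u$ is a vertex. Otherwise
$\la_{ij}=\la_i$ is independent of $j$, and $u=u_0\circ\pi$, where
$u_0=\sum\la_if_i$. Since $\pi$ maps $\wLa$ onto $\La$, the form $u_0$ is
integral on $\La$. Then $1=u(\wga)=ru_0(\ga)$ is divisible by $r$, which
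is impossible. So the variety is terminal by (T2).

Finally, a face of $\si$ is spanned by a subset $J$ of the $z_{ij}$.
Suppose that for each $i$ the set $J$ omits some $z_{ij(i)}$. The points
$\delta_{ijj(i)}$, for $z_{ij}\in J$, then pair with $J$ by the identity
matrix, so $J$ is part of a basis of the dual lattice. Otherwise $J$
contains all the $z_{ij}$ for some $i$. Any $r_i-1$ of these are linearly
independent by the same pairing, so the face has dimension $\ge r-1$. Now
apply (T3). \QED\par\medskip

\section{Weights and proof of Theorem~\ref{th!main}}\label{s!proof}

We are given $n\ge2$, the permutation $(b_1,\dots,b_n)$ and $A\ge1$.

\paragraph{Step 1} Let $M$ be the seed monoid with $m=n+1$ and
$G=\{0,1,\dots,n-1\}$. Put
\[
\om_0=mn \quad\hbox{and}\quad
\om_g=(n-g+1)n+b_g-b_n \quad\hbox{for $1\le g\le n-1$.}
\]
Any two of the $b_k$ differ by less than $n$, and therefore
\begin{equation}\label{eq!om}
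\om_0>\om_1>\dots>\om_{n-1}>n .
\end{equation}
Define $\al\colon\La\to\Z$ by $\al(p_{gi})=\al(q_{gi})=\om_g$ and
$\al(t)=0$. This respects \eqref{eq!rel}, and is positive on
$C\setminus0$.

\paragraph{Step 2} Let $a_k$ be the largest value of $\al$ on the
elements of $M$ of order exactly $k$. (These numbers are weighted
relatives of the generalised Davenport constants of \cite{HK}.) We claim
that
\begin{equation}\label{eq!ak}
a_k=m(n^2+b_k-b_n)\quad\hbox{for $1\le k\le n$.}
\end{equation}

By Lemma~\ref{l!seed}, an element of order $k$ is either an element of
$M_0$ of degree $k$, or a gap of type $g\ge k$. On elements of the first
kind the maximum of $\al$ is $k\om_0$. For $k=n$ there are no others, and
$n\om_0=mn^2$, as claimed.

Let $k\le n-1$. By Lemma~\ref{l!seed}(III) and \eqref{eq!om}, a gap of
order $k$ and type $g\ge k$ has
\[
\al\le m\om_g+(k-1)\om_0\le m\om_k+(k-1)\om_0 .
\]
Equality holds for
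\[
\sum_ip_{ki}+(k-1)p_{01}+(m+k)t .
\]
This is a gap of type $k$ and order $k$, since its degree is $m+k-1$ and
$c_k=m+k+1$. Moreover $m\om_k>mn=\om_0$, so its weight exceeds $k\om_0$.
Hence
\[
a_k=m\bigl((n-k+1)n+b_k-b_n\bigr)+(k-1)mn,
\]
which is \eqref{eq!ak}.

\paragraph{Step 3} Take integral linear forms defining the facets of $C$,
and let $F$ be their sum. There are only finitely many elements of order
$\le n$, so we can choose an integer $N$ larger than every value of $F$
on them. Let $f_1,\dots,f_s$ be the list of facet forms followed by $N$
copies of $\al$. Then $\sum f_i=F+N\al$. Its maximum $d_k$ on the
elements of order $k$ satisfies
\[
Na_k\le d_k<N(a_k+1)\quad\hbox{for $1\le k\le n$.}
\]
By \eqref{eq!ak}, $b_k>b_j$ implies $d_k>d_j$.

\paragraph{Step 4} Fix an interior lattice point $\ga$ of $C$, and form
$\wM$ with $r_i=rf_i(\ga)$. The term of \eqref{eq!count} indexed by $v$
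is a polynomial in $r$ of degree $\sum f_i(v)$, with positive leading
coefficient. The index set is finite and independent of $r$. Thus
$H_{\wM}(k)$ is a polynomial in $r$ of degree $d_k$, with positive
leading coefficient. By Step~3, assertion (a) holds for all large $r$.
Take such an $r$ with $r-1>A$. By Lemma~\ref{l!term}, the variety
$X=\Spec\C[\wM]$ has the singularities required.

\paragraph{Step 5} Let $B\subset\wM$ be the finite set of elements lying
over the generators $e$, $e+t$ of $M_0$. For $k\ge n$ there are no gaps
of order $k$. By Lemma~\ref{l!seed} and the lifting in the proof of
Lemma~\ref{l!split}, the elements of $\wM$ of order $k$ then form exactly
the set $kB$ of sums of $k$ elements of $B$.

Choose a linear form that is not constant on $B$. Let it take its minimum
on $B$ at $\beta$, and its maximum at $\beta'$. Translation by $\beta$
maps $kB$ injectively into $(k+1)B$. The image misses $(k+1)\beta'$, on
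which the form is too large. This proves (b).

For the last sentence of the theorem, take $n\ge2$ larger than every
element of $D$, and a permutation with $b_k>b_{k+1}$ exactly when $k\in
D$. \QED

\end{document}
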